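\documentclass{amsart}
\usepackage{amssymb,enumerate}

\title[Cartan's formula at the prime two]{Cartan's formula at the prime two: \\ The Eilenberg--Moore differentials of a homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{uconv}{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}_2}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Fun}{\operatorname{Fun}}


\begin{document}

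\begin{abstract}
Let $H\subset G$ be compact connected Lie groups whose classifying spaces have polynomial cohomology over a field $k$. It is classical that $H^*(G/H)\cong \Tor_{H^*(BG)}(H^*(BH),k)$, except possibly when $k$ has characteristic $2$ and $H$ has $2$-torsion. We settle that case. In Part 1, we give a recursive formula that determines all differentials of the mod $2$ Eilenberg--Moore spectral sequence, and hence the mod $2$ Betti numbers of $G/H$. It shows that the spectral sequence collapses whenever $G$ has no $2$-torsion. In Part 2, we show that the isomorphism is false in general. For every $r\geq 2$, there is a homogeneous space $SO(N)/H$, with $H$ a product of special orthogonal groups, whose $r$th differential is nonzero.
\end{abstract}

\maketitle

\begin{center} Overview \end{center}

In 1950, Cartan \cite{Cartan} proved that if $H$ is a closed connected subgroup of a compact connected Lie group $G$ and $k=\bR$, then
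\begin{equation}\label{cartan}
H^*(G/H;k)\cong \Tor_{H^*(BG;k)}(H^*(BH;k),k).
\end{equation}
Over any field, the right side is the $E_2$-term of the Eilenberg--Moore spectral sequence (EMSS) and the left side is its target. Thus \eqref{cartan} holds additively if and only if the EMSS collapses. The natural setting for the question is that $H^*(BG;k)$ and $H^*(BH;k)$ are polynomial algebras. After work of Borel and of Baum \cite{Baum}, collapse theorems in this setting were proven by Gugenheim and May \cite{GM}, Husemoller, Moore, and Stasheff \cite{HMS}, Munkholm \cite{Munk}, and Wolf \cite{Wolf}. Barthel, May, and Riehl \cite{BMR} gave model theoretic foundations for the first of these proofs. Franz \cite{Franz21} showed that \eqref{cartan} is multiplicative when $2$ is invertible; see \cite{Carlson} for earlier unpublished work of Huebschmann.

These theorems all omit the same case, in which $k$ has characteristic $2$ and $H$ has $2$-torsion. That case includes the groups $SO(n)$, $n\geq 3$, as well as $Spin(7)$, $G_2$, and $F_4$. The theorem of \cite{GM}, which is \cite[Theorem 0.1]{BMR}, requires the cohomology of the classifying space of a maximal torus to be free over $H^*(BH)$. Munkholm requires the $\cup_1$-squares of the generators of $H^*(BH)$ to vanish. Both conditions fail for $SO(3)$. Schochet \cite{Schochet} found a map between Eilenberg--Mac\,Lane spaces with polynomial mod $2$ cohomology whose EMSS does not collapse. For Lie groups, as far as we know, there has been neither a proof nor a counterexample. We show that Cartan's formula fails, and that it fails on every page.

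\begin{thm}\label{main}
Let $r\geq 2$, let $h=r-1$, and let
\[ H = SO(3)^{40h+1}\times SO(5)^{14h}\times SO(80)^{6h}. \]
There is an embedding $H\subset SO(N)$, for some $N$, such that $d_r\neq 0$ in the mod $2$ EMSS of $SO(N)/H\to BH\to BSO(N)$. In particular,
\[ \dim H^*(SO(N)/H;\bF) < \dim \Tor_{H^*(BSO(N);\bF)}(H^*(BH;\bF),\bF). \]
\end{thm}

We also find the formula that replaces \eqref{cartan}. From here on, coefficients are in $\bF$. Let $f_1,\dots,f_n$ be homogeneous elements of $S=\bF[t_1,\dots,t_m]$, where $\deg t_j=1$. Let $\Lambda[y]$ be the exterior algebra on generators $y_k$ of degree $\deg f_k-1$, and let $\Lambda[\iota]$ be the exterior algebra of operators $\iota_k=\partial/\partial y_k$. Write $\partial_j=\partial/\partial t_j$. Define elements of the commutative ring $S\otimes\Lambda[\iota]$ by $\delta_0=0$ and
\begin{equation}\label{recursion}
\delta_k=\delta_{k-1}+\iota_k\, f_k\bigl(t_1(1+\partial_1\delta_{k-1}),\dots,t_m(1+\partial_m\delta_{k-1})\bigr).
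\end{equation}
Then $\delta_n^2=0$, since $\delta_n$ lies in the ideal generated by the $\iota_k$. Let $K(f_1,\dots,f_n)$ denote the complex $S\otimes\Lambda[y]$ with differential $\delta_n$, filtered by word length in the $y_k$. The linear term $\sum f_k\iota_k$ of $\delta_n$ is the Koszul differential.

\begin{thm}\label{formula}
Let $G$ be a connected topological group with $H^*(BG)=\bF[x_1,\dots,x_n]$, and let $H$ be a compact Lie group such that $H^*(BH)$ is a polynomial algebra. Let $D\subset H$ be an elementary abelian $2$-subgroup of maximal rank; then $S=H^*(BD)$ is free over $H^*(BH)$. For a map $f\colon BH\to BG$ with homotopy fiber $Ff$, let $f_k\in S$ be the image of $x_k$. Then, as graded vector spaces,
\[ S\otimes_{H^*(BH)}H^*(Ff)\cong H\bigl(K(f_1,\dots,f_n)\bigr). \]
Moreover, the spectral sequence of $K(f_1,\dots,f_n)$ is obtained from the EMSS of $f$ by applying $S\otimes_{H^*(BH)}(-)$.
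\end{thm}

Since $S$ is free over $H^*(BH)$, this determines the Betti numbers of $Ff$, which is $G/H$ when $f$ is induced by an inclusion. It also gives a collapse theorem in which the torsion hypothesis is placed on $G$ instead of $H$.

\begin{thm}\label{even}
In the situation of Theorem \ref{formula}, suppose that the $x_k$ have even degrees. Then the EMSS collapses, and $H^*(Ff)\cong \Tor_{H^*(BG)}(H^*(BH),\bF)$ as graded vector spaces.
\end{thm}

Thus, for connected groups whose classifying spaces have polynomial cohomology, Cartan's formula holds mod $2$ if either group is free of $2$-torsion, and it can fail if both have $2$-torsion.

\tableofcontents

\section*{Introduction}

Our starting point is the distinguished resolution of Gugenheim and May, as presented in \cite[\S11.2]{BMR}. It is a multicomplex that deforms the Koszul resolution by iterated $\cup_1$-products. For a torus, there is a map from cochains to cohomology that annihilates these products, and collapse follows. The group that plays the role of a maximal torus at the prime $2$ is a $2$-torus $D=(\bZ/2)^m$, as Borel showed \cite{Borel}. No such map exists for $D$, since $t\cup_1t=t$ for a cocycle $t$ of degree one.

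In Part 1 we compute the $\cup_1$-products that cannot be annihilated. We recall the resolution in \S\ref{sec:koszul}, and in \S\ref{sec:torus} we evaluate it on the cochains of $BD$. The main point is that the equation $d^2=0$ turns certain values of the relevant cochains into a character of $D$. A character is determined by its values on a basis, and that gives \eqref{recursion}.

The higher terms of $\delta_n$ need not produce differentials, and they do not do so in the familiar examples. In Part 2 we force them to. In \S\ref{sec:spheres}, we construct linear actions of $2$-tori on products of spheres for which $d_r\neq 0$. The construction rests on a difference equation indexed by the seven nonzero vectors of $\bF^3$. In \S\ref{sec:homog}, we show that whether $d_r$ vanishes depends only on the ideal $(f_1,\dots,f_n)$, and that this remains true after localization. That lets us replace the $2$-torus by a connected group and the product of spheres by a single special orthogonal group. In \S\ref{sec:real}, we check the case $r=2$ of the basic example by an independent elementary argument and draw two consequences for real algebraic varieties.

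The differentials measure the difference between the group algebra of a $2$-torus and an exterior algebra, which are isomorphic as algebras but not as Hopf algebras. That difference has been studied before. Carlson and Iyengar \cite{CI} showed that tensoring with the module associated to a product of Bocksteins does not depend on which of the two coproducts is used; Theorem \ref{even} is a relative of their result. The same comparison governs the Betti numbers of real toric varieties \cite{BFMH}. The idea of using the Fano plane to detect it comes from Hower's singular toric variety \cite{Hower}.

Our results are additive; we do not determine cup products. We have made no attempt to minimize the dimensions in Theorem \ref{main}.

\begin{uconv}
Spaces have mod $2$ cohomology of finite type, and $C^*$ denotes normalized singular cochains with coefficients in $\bF$. We identify a real character of a $2$-torus $D$ with its first Stiefel--Whitney class in $H^1(BD)$. The characters that occur in a representation are called its weights.
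\end{uconv}

\part{A formula for the differentials}

\section{The EMSS of a Koszul diagram}\label{sec:koszul}

\subsection{Preliminaries}\label{ssec:prelim}

A diagram of spaces $\phi=(X\to Y\leftarrow Z)$ has an algebraic EMSS, which converges to $\Tor_{C^*(Y)}(C^*(X),C^*(Z))$. We index it by homological degree $p\geq 0$ and internal degree $q$, so that the total degree is $q-p$ and
\[ E_2^{p,q}(\phi)=\Tor^{H^*(Y)}_{p,q}(H^*(X),H^*(Z)),\qquad d_r\colon E_r^{p,q}\to E_r^{p-r,\,q-r+1}. \]
We only consider the pages $r\geq 2$.

Let $A$ be a DG algebra and $M$ a DG $A$-module. A \emph{distinguished resolution} of $M$ is a map of DG $A$-modules $P\to M$, where $P=\bigoplus_{p\geq 0}A\otimes\bar P_p$, such that $d(\bar P_p)\subset\bigoplus_{i<p}A\otimes \bar P_i$ and the induced complex
\[ \cdots\to HA\otimes\bar P_1\to HA\otimes\bar P_0\to HM\to 0 \]
is exact. We use three standard facts; see \cite[\S\S1,~3]{GM}, \cite[\S\S10,~11]{BMR}, and \cite{Smith}.

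\begin{enumerate}[(a)]
\item If $P\to C^*(Z)$ is a distinguished resolution over $C^*(Y)$ and $C^*(X)\to N$ is a quasi-isomorphism of right DG $C^*(Y)$-modules, then $E_r(\phi)$ is the spectral sequence of $N\otimes_{C^*(Y)}P$, filtered by $p$.
\item The EMSS is natural in $\phi$. It is a spectral sequence of $H^*(X)$-algebras, and the product on $E_2$ is the usual product on $\Tor$. The product comes from the Eilenberg--Zilber map and the diagonal, and its construction needs no hypothesis on fundamental groups.
\item If $Y$ is simply connected, the target of the EMSS is the cohomology of the homotopy pullback of $\phi$.
\end{enumerate}

\subsection{Koszul diagrams and change of base}

\begin{defn}
The diagram $\phi$ is a \emph{Koszul diagram over $X$} if $H^*(Y)\to H^*(Z)$ is surjective and its kernel is generated by a regular sequence $x_1,\dots,x_n$ of homogeneous elements of positive degree. We write $f_k\in H^*(X)$ for the image of $x_k$ and $I(\phi)$ for the ideal $(f_1,\dots,f_n)$.
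\end{defn}

For such a diagram, $E_2(\phi)$ is the homology algebra of the Koszul complex $H^*(X)\otimes\Lambda[y]$, where $dy_k=f_k$ and $y_k$ has bidegree $(1,\deg x_k)$.

\begin{ex}\label{examples}
The following are Koszul diagrams.
\begin{enumerate}[(i)]
\item Any diagram $X\to BG\leftarrow *$ with $H^*(BG)=\bF[x_1,\dots,x_n]$.
\item The \emph{sphere diagram} $X\to\prod_a BO(n_a)\leftarrow\prod_a BO(n_a-1)$ of a finite family of vector bundles of ranks $n_a\geq 1$. Its ideal is generated by their top Stiefel--Whitney classes. For oriented bundles of rank at least $3$, we may use $SO$ in place of $O$.
\item The \emph{diagonal diagram} $X\to BSO(M)\times BSO(M)\leftarrow BSO(M)$ of two oriented bundles $\xi^+$ and $\xi^-$ of rank $M$. Its ideal is generated by the classes $w_i(\xi^+)+w_i(\xi^-)$.
\end{enumerate}
\end{ex}

Composition with a map $X'\to X$ gives a Koszul diagram $\phi|X'$ over $X'$.

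\begin{lem}\label{basechange}
If $H^*(X')$ is free over $H^*(X)$, then
\[ E_r(\phi|X')\cong H^*(X')\otimes_{H^*(X)}E_r(\phi) \]
as spectral sequences. In particular, $d_r\neq 0$ for $\phi|X'$ if and only if $d_r\neq 0$ for $\phi$.
\end{lem}
\begin{proof}
The right side is a spectral sequence by flatness. Naturality and the module structure give a map from it to the left side. This map is an isomorphism on $E_2$ and therefore on every page.
\end{proof}

\subsection{A distinguished resolution}\label{ssec:res}

For cochains $c$ and $b$ of degrees $p$ and $q\geq 1$, Steenrod's $\cup_1$-product is given on a simplex with vertices $0,\dots,p+q-1$ by
\begin{equation}\label{cupone}
c\cup_1b=\sum_{i=0}^{p-1}c(0,\dots,i,i+q,\dots,p+q-1)\,b(i,\dots,i+q).
\end{equation}
It is natural, and it satisfies
\begin{align*}
d(c\cup_1b)&=cb+bc+dc\cup_1b+c\cup_1db,\\
(cc')\cup_1b&=c(c'\cup_1b)+(c\cup_1b)c'.
\end{align*}

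Let $\phi$ be a Koszul diagram and let $A=C^*(Y)$. Replacing $Y$ by a mapping cylinder, we may assume that $Z\subset Y$. Choose cocycles $a_k$ that represent the $x_k$ and vanish on $Z$. Extend all operations $\Lambda[\iota]$-linearly to $A\otimes\Lambda[\iota]$, and define
\begin{equation}\label{tau}
\tau_0=0,\qquad \tau_k=\tau_{k-1}+\iota_k(a_k+\tau_{k-1}\cup_1a_k).
\end{equation}
Write $\tau_n=\sum_U a_U\iota_U$, where $U$ runs over the nonempty subsets of $\{1,\dots,n\}$. The following is the resolution of \cite[\S2]{GM}, in relative form. Mod $2$, its verification is short.

\begin{prop}\label{resolution}
We have $d\tau_k=\tau_k^2$ for all $k$. The $A$-module $P=A\otimes\Lambda[y]$, with differential
\[ c\otimes y\longmapsto dc\otimes y+\sum_U ca_U\otimes\iota_Uy, \]
is a distinguished resolution of $C^*(Z)$.
\end{prop}
\begin{proof}
Write $\tau=\tau_{k-1}$ and $b=a_k+\tau\cup_1a_k$. If $d\tau=\tau^2$, then
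\[ db=\tau a_k+a_k\tau+\tau(\tau\cup_1a_k)+(\tau\cup_1a_k)\tau=\tau b+b\tau. \]
Hence $d(\tau+\iota_kb)=(\tau+\iota_kb)^2$. This proves the first statement, which implies that the displayed operator has square zero.

Define $P\to C^*(Z)$ to be restriction on $A\otimes 1$ and zero on words of positive length. It is a chain map since each $a_U$ vanishes on $Z$. The induced complex of $H^*(Y)$-modules is the Koszul resolution of $H^*(Y)/(x_1,\dots,x_n)$.
\end{proof}

\section{The differentials over a $2$-torus}\label{sec:torus}

\subsection{Evaluation of $\cup_1$-products}

Let $D$ be a $2$-torus, written additively, with basis $e_1,\dots,e_m$. Let $t_1,\dots,t_m$ be the dual basis, so that $H^*(BD)=S$. Let $C$ be the normalized cochain algebra of the nerve of $D$. Restriction $C^*(BD)\to C$ is a quasi-isomorphism that preserves products and $\cup_1$-products.

A cochain $c\in C$ of degree $q$ is a function on words $[v_1|\cdots|v_q]$ in $D$ that vanishes if some letter is $0$. We let $c$ vanish on words of other lengths and extend it $S$-linearly. Multiply words by concatenation, and set
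\[ \varepsilon=\sum_j t_j[e_j],\qquad \varepsilon^*=1+\varepsilon+\varepsilon^2+\cdots. \]
For $v,w\in D$, define maps $C\to S$ by
\[ \gamma(c)=c(\varepsilon^*),\qquad \gamma_v(c)=c(\varepsilon^*[v]\varepsilon^*),\qquad \gamma_{v,w}(c)=c(\varepsilon^*[v]\varepsilon^*[w]\varepsilon^*). \]

\begin{lem}\label{gamma}
These maps have the following properties.
\begin{enumerate}[(i)]
\item $\gamma$ is a map of DG algebras to $(S,0)$ and induces the identity on cohomology.
\item $\gamma_0=0$ and $\gamma_{e_j}=\partial_j\gamma$.
\item $\gamma_{v,w}(dc)=\gamma_v(c)+\gamma_w(c)+\gamma_{v+w}(c)$.
\item $\gamma_{v,w}(cc')=\gamma_{v,w}(c)\gamma(c')+\gamma_v(c)\gamma_w(c')+\gamma(c)\gamma_{v,w}(c')$.
\item If $b$ has positive degree and $\gamma(b)=\sum_\alpha\beta_\alpha t^\alpha$ with $\beta_\alpha\in\bF$, then
\[ \gamma(c\cup_1b)=\sum_\alpha\beta_\alpha t^\alpha\,\gamma_{\alpha_1e_1+\cdots+\alpha_me_m}(c). \]
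\end{enumerate}
\end{lem}
\begin{proof}
The cup product is dual to cutting a word in two. This gives (iv) and the multiplicativity of $\gamma$.

Each $\varepsilon^q$ is a cycle in the normalized bar complex with coefficients in $S$. Indeed, its two outer faces are equal, and each inner face has the factor $\sum_{i,j}t_it_j[e_i+e_j]$. In that sum the terms with $i\neq j$ cancel in pairs and the others are degenerate. Thus $\gamma d=0$. Since $\gamma$ sends the cocycle $t_j$ to $t_j$, (i) follows. Part (ii) holds by normalization and the Leibniz rule.

The chain $\varepsilon^*[v]\varepsilon^*[w]\varepsilon^*$ is the shuffle product of $[v|w]$ with the cycle $\varepsilon^*$. The shuffle product is a chain map because $D$ is abelian, and the boundary of $[v|w]$ is $[w]+[v+w]+[v]$. This gives (iii).

Finally, if $b$ has degree $q$, then \eqref{cupone} gives
\[ \gamma(c\cup_1b)=\sum_{j_1,\dots,j_q}b[e_{j_1}|\cdots|e_{j_q}]\;t_{j_1}\cdots t_{j_q}\;\gamma_{e_{j_1}+\cdots+e_{j_q}}(c). \]
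The subscript of $\gamma$ depends only on the monomial $t_{j_1}\cdots t_{j_q}$. Collecting terms gives (v).
\end{proof}

The next result is the key to Part 1. We extend the maps $\gamma$, $\gamma_v$, and $\gamma_{v,w}$ linearly over $\Lambda[\iota]$.

\begin{prop}\label{key}
Let $\sigma\in C\otimes\Lambda[\iota]$ satisfy $d\sigma=\sigma^2$, and let $b\in C$ have positive degree. If $\delta=\gamma(\sigma)$ and $f=\gamma(b)$, then
\[ \gamma(b+\sigma\cup_1b)=f\bigl(t_1(1+\partial_1\delta),\dots,t_m(1+\partial_m\delta)\bigr). \]
\end{prop}
\begin{proof}
Apply $\gamma_{v,w}$ to $d\sigma=\sigma^2$. The two outer terms in Lemma \ref{gamma}(iv) cancel, since $S\otimes\Lambda[\iota]$ is commutative. Therefore
\[ \gamma_v(\sigma)+\gamma_w(\sigma)+\gamma_{v+w}(\sigma)=\gamma_v(\sigma)\gamma_w(\sigma). \]
This says that $\chi(v)=1+\gamma_v(\sigma)$ satisfies $\chi(v+w)=\chi(v)\chi(w)$. By (ii), $\chi(0)=1$ and $\chi(e_j)=1+\partial_j\delta$. By (v),
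\[ \gamma(b+\sigma\cup_1b)=\sum_\alpha\beta_\alpha t^\alpha\chi(e_1)^{\alpha_1}\cdots\chi(e_m)^{\alpha_m}. \qedhere \]
\end{proof}

\subsection{The formula and the collapse theorem}

\begin{thm}\label{general}
The EMSS of a Koszul diagram over $BD$ is the spectral sequence of the filtered complex $K(f_1,\dots,f_n)$.
\end{thm}
\begin{proof}
Apply \S\ref{ssec:prelim}(a) to the resolution of Proposition \ref{resolution} and the quasi-isomorphism $C^*(BD)\to C\to S$. The resulting filtered complex is $S\otimes\Lambda[y]$ with differential $\gamma(\sigma_n)$, where $\sigma_k$ is the image of $\tau_k$ in $C\otimes\Lambda[\iota]$. By \eqref{tau} and Proposition \ref{key}, the elements $\gamma(\sigma_k)$ satisfy the recursion \eqref{recursion}.
\end{proof}

Reading off the quadratic term of $\delta_n$ gives the first differential.

\begin{cor}
The differential $d_2$ is induced on Koszul homology by the operator
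\[ \sum_{k<l}\Bigl(\sum_j t_j\,\partial_jf_k\,\partial_jf_l\Bigr)\iota_k\iota_l. \]
\end{cor}

\begin{proof}[Proof of Theorem \ref{formula}]
By Quillen \cite{Quillen}, $S$ is a finitely generated $H^*(BH)$-module and the Krull dimension of $H^*(BH)$ is the rank of $D$. The polynomial generators of $H^*(BH)$ therefore restrict to a homogeneous system of parameters in $S$, so that $S$ is free over $H^*(BH)$. The statement about spectral sequences now follows from Lemma \ref{basechange} and Theorem \ref{general}. Since $BG$ is simply connected, comparison of $E_\infty$-terms gives the statement about $H^*(Ff)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
The Milnor primitives $Q_i$ have odd degree, so they vanish on $H^*(BG)$ and hence on the $f_k$. On $S$, we have $Q_i=\sum_j t_j^{2^{i+1}}\partial_j$. The matrix $(t_j^{2^{i+1}})$, where $0\leq i<m$ and $1\leq j\leq m$, has nonzero determinant. Thus $\partial_jf_k=0$ for all $j$ and $k$. By induction, \eqref{recursion} gives $\delta_n=\sum f_k\iota_k$. The spectral sequence of $K(f_1,\dots,f_n)$ therefore collapses, and so does the EMSS of $f$.
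\end{proof}

\begin{rmk}
The same proofs apply to $BH\times BH'\to BG\times BG\leftarrow BG$, where $H'$ is a second compact Lie group with $H^*(BH')$ polynomial. Both theorems therefore extend to two-sided homotopy quotients of $G$.
\end{rmk}

\part{The failure of collapse}

\section{Long differentials for products of spheres}\label{sec:spheres}

Fix $r\geq 2$ and let $h=r-1$. In this section we construct a sphere diagram over a $2$-torus for which $d_r\neq 0$.

\subsection{A difference equation}

Let $Q$ be a $2$-torus with coordinates $z_1,\dots,z_d$, and let $\Fun(Q)$ be the space of functions $Q\to\bF$. It has a basis of squarefree monomials in the $z_a$, and we filter it by degree. The group algebra $\bF[Q]$ acts by translation. For $g\in Q$, the element $\nabla_g=1+g$ of $\bF[Q]$ acts as the difference operator
\[ (\nabla_gF)(z)=F(z+g)+F(z), \]
and $\nabla_g^2=0$. Let $\kappa_a$ be the difference operator of the $a$th basis vector. It acts on squarefree monomials as $\partial/\partial z_a$. Thus we may identify $\bF[Q]$ with $\Lambda[\kappa]$ and the filtered module $\Fun(Q)$ with $\Lambda[z]$. If $\fm\subset\bF[Q]$ is the augmentation ideal, then elements of $\fm^k$ lower degree by at least $k$.

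Let $V=\bF^3$. On $V\oplus V$, with coordinates $(z,z')$, define
\[ N_v=\nabla_{(v,0)}\nabla_{(0,v)}\quad\text{and}\quad \Phi=z_2z_3z_1'+z_1z_3z_2'+z_1z_2z_3'. \]

\begin{lem}\label{fano}
The function $N_v\Phi$ is the constant $v_1v_2v_3$, and $\sum_{v\neq 0}N_v\in\fm^3$.
\end{lem}
\begin{proof}
We have $\nabla_{(0,v)}\Phi=v_1z_2z_3+v_2z_1z_3+v_3z_1z_2$. When we apply $\nabla_{(v,0)}$, each linear term occurs twice and the constant $v_1v_2v_3$ occurs three times. For the second statement, $N_v\equiv\sum_{a,b}v_av_b\kappa_a\kappa'_b$ modulo $\fm^3$. The number of $v$ with $v_a=v_b=1$ is $2$ or $4$.
\end{proof}

Thus seven operators of order two add up to an operator of order three, and $\Phi$ detects the sum while being annihilated by six of the seven summands. This is the source of all of our differentials.

\subsection{The representations and their complex}\label{ssec:complex}

From now on, let $Q=(V\oplus V)^h$. Let $J$ be the set of triples $(i,v,\epsilon)$ with $1\leq i\leq h$, $0\neq v\in V$, and $\epsilon\in\{0,1\}$. For $j=(i,v,\epsilon)$, let $g_j\in Q$ be $(v,0)$ if $\epsilon=0$ and $(0,v)$ if $\epsilon=1$, placed in the $i$th factor. Write $\nabla_j=\nabla_{g_j}$ and, for $I\subset J$, write $\nabla_I=\prod_{j\in I}\nabla_j$.

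We partition $J$ into \emph{blocks}. For each $i$ and each nonzero $v\neq(1,1,1)$, the pair $\{(i,v,0),(i,v,1)\}$ is a \emph{short} block. The remaining $2h$ triples form the \emph{long} block $b_\infty$. Let $b(j)$ be the block that contains $j$.

Let $D_0$ be the $2$-torus of rank $20h+1$ with
\[ H^*(BD_0)=\bF[t_j,u_b\mid j\in J,\ b\text{ a block}]. \]
It has the following $20h$ representations, none of which has a trivial summand.
\begin{itemize}
\item For each of the $6h$ coordinates $z_a$ of $Q$, the line with weight $\ell_a=\sum_j z_a(g_j)t_j$. This sum has four terms.
\item For each of the $14h$ elements $j\in J$, the plane with weights $t_j$ and $u_{b(j)}$.
\end{itemize}
Let $\phi_0$ be their sphere diagram. Its sequence consists of the $\ell_a$, followed by the monomials $t_ju_{b(j)}$.

\begin{prop}\label{simple}
The EMSS of $\phi_0$ is the spectral sequence of the complex
\[ K=\bF[t,u]\otimes\Lambda[y_j\mid j\in J]\otimes\Fun(Q),\qquad \delta=\sum_{j\in J}t_j(\nabla_j+u_{b(j)}\iota_j), \]
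in which $y_I\otimes F$ has filtration $|I|+\deg F$.
\end{prop}
\begin{proof}
We apply Theorem \ref{general}, writing $z_a$ and $\kappa_a$ for the generator and the operator that correspond to $\ell_a$. Suppose that the recursion \eqref{recursion} has produced $\sum_j t_j(1+c_j)$ with $c_j\in\Lambda[\kappa]$, as it has at the start with $c_j=1$. The step for $\ell_a$ adds $\kappa_a\sum_j z_a(g_j)t_jc_j$. That is, it multiplies $c_j$ by $1+\kappa_a$ when $z_a(g_j)=1$. After all of the $\ell_a$, we therefore have $c_j=g_j$.

The step for a monomial adds that monomial, times its operator, times a unit. The final differential is thus
\[ \sum_j t_j\nabla_j+\sum_j t_ju_{b(j)}\iota_j\mu_j, \]
where each $\mu_j$ has degree zero and is congruent to $1$ modulo the ideal $\mathfrak{a}=(\kappa,\iota)$ of the ring $B=\bF[t,u]\otimes\Lambda[\kappa,\iota]$.

The substitution $\iota_j\mapsto\iota_j\mu_j$ defines an endomorphism of $B$ that fixes the other generators. It is the identity on the associated graded ring of the finite $\mathfrak{a}$-adic filtration, so it is a filtered automorphism. It carries $\delta$ to the displayed element. The module $K$ is free of rank one over $B$, and its filtration is the $\mathfrak{a}$-adic filtration, reindexed. The two filtered complexes are therefore isomorphic.
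\end{proof}

\subsection{A nonzero differential}

\begin{thm}\label{spheres}
In the EMSS of $\phi_0$, $d_r\neq 0$.
\end{thm}
\begin{proof}
Let $K_{\leq p}$ denote the filtration of $K$. We shall find an element $\zeta\in K_{\leq 3h}$ with $\delta\zeta\in K_{\leq 2h-1}$ and a linear map $\lambda\colon K\to\bF$ such that
\begin{equation}\label{criterion}
\lambda(\delta\zeta)=1,\qquad \lambda(K_{\leq 2h-2})=0,\qquad \lambda(\delta K_{\leq 3h-1})=0.
\end{equation}
Since $3h-(2h-1)=r$, the element $\zeta$ then represents a class in $E_r$, and $\delta\zeta$ represents its image under $d_r$. If that image were zero, $\delta\zeta$ would lie in $K_{\leq 2h-2}+\delta K_{\leq 3h-1}$, contrary to \eqref{criterion}.

Define the \emph{$b$-degree} of a monomial involving $y_I$ to be $|I\cap b|$ plus its exponent of $u_b$. The differential preserves all $b$-degrees. We work in the summand in which the $b$-degree is $|b|-1$ for every $b$. Let $\Delta$ be the set of subsets of $J$ that contain no block. Our summand is the sum of one copy of $\bF[t]\otimes\Fun(Q)$ for each of the elements
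\[ \bar y_I=y_I\prod_b u_b^{\,|b|-1-|I\cap b|},\qquad I\in\Delta. \]
For functions $F_I$, $I\in\Delta$, we have
\begin{equation}\label{deltaF}
\delta\Bigl(\sum_I\bar y_IF_I\Bigr)=\sum_{j,I}t_j\bar y_IG_{j,I},\qquad
G_{j,I}=\begin{cases}\nabla_jF_I+F_{I\cup\{j\}}&\text{if } j\notin I,\\ \nabla_jF_I&\text{if } j\in I,\end{cases}
\end{equation}
where $F_I$ is interpreted as $0$ for $I\notin\Delta$.

Let $\Psi\in\Fun(Q)$ be the product of $h$ copies of $\Phi$, one on each factor of $Q$. It has degree $3h$. By Lemma \ref{fano}, $\nabla_b\Psi=0$ for each short block $b$, and $\nabla_{b_\infty}\Psi=1$. Define
\[ \zeta=\sum_{I\in\Delta}\bar y_I\,\nabla_I\Psi\in K_{\leq 3h}. \]
For this element, the coefficient $G_{j,I}$ in \eqref{deltaF} vanishes unless $I\cup\{j\}$ contains a block, and then it is $\nabla_{I\cup\{j\}}\Psi$. That is $1$ if $I\cup\{j\}=b_\infty$ and is $0$ otherwise. Hence
\[ \delta\zeta=\sum_{j\in b_\infty}t_j\,\bar y_{b_\infty\setminus\{j\}}\in K_{\leq 2h-1}. \]

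It remains to construct $\lambda$. Let $G=\sum t_j\bar y_IG_{j,I}$ be any element of our summand that is linear in the $t_j$. For a block $b=\{j_1,\dots,j_k\}$, define
\[ \Theta_b(G)=\sum_{s=1}^k\nabla_{j_{s+1}}\cdots\nabla_{j_k}\,G_{j_s,\{j_1,\dots,j_{s-1}\}}\in\Fun(Q). \]
If $G\in K_{\leq p}$, then $\Theta_b(G)$ has degree at most $p-(k-1)$. If $G$ is the boundary \eqref{deltaF}, the sum telescopes and $\Theta_b(G)=\nabla_bF_\emptyset$.

Let $R_i\in\fm^3$ be the operator $\sum_{v\neq0}N_v$ on the $i$th factor of $Q$. Expanding the product of the $R_i$ gives
\[ R_1\cdots R_h=\nabla_{b_\infty}+\sum_{b\text{ short}}c_b\nabla_b \]
for certain $c_b\in\fm^{2h-2}$. Define $\lambda(G)$ to be the value at $0\in Q$ of the function
\[ \Theta_{b_\infty}(G)+\sum_{b\text{ short}}c_b\,\Theta_b(G), \]
and let $\lambda$ vanish in all other $t$-degrees and $b$-degrees. For $G\in K_{\leq p}$, this function has degree at most $p-(2h-1)$. Thus $\lambda(K_{\leq 2h-2})=0$. On boundaries,
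\[ \lambda\Bigl(\delta\sum_I\bar y_IF_I\Bigr)=(R_1\cdots R_hF_\emptyset)(0). \]
Since $R_1\cdots R_h\in\fm^{3h}$, this is zero if $\deg F_\emptyset<3h$. It is $1$ if $F_\emptyset=\Psi$. This proves \eqref{criterion}.
\end{proof}

\section{From products of spheres to homogeneous spaces}\label{sec:homog}

\subsection{Nonvanishing depends only on the ideal}

Since the differentials of a Koszul diagram over $X$ are $H^*(X)$-linear, we can localize its EMSS at a multiplicative set of homogeneous elements of $H^*(X)$.

\begin{prop}\label{ideal}
Let $\phi$ be a Koszul diagram over $X$.
\begin{enumerate}[(i)]
\item Let $\psi$ be a second Koszul diagram over $X$, and let $\Sigma\subset H^*(X)$ be a multiplicative set of homogeneous elements such that $\Sigma^{-1}I(\phi)=\Sigma^{-1}I(\psi)$. Then $d_r\neq0$ on $\Sigma^{-1}E_r(\phi)$ if and only if $d_r\neq0$ on $\Sigma^{-1}E_r(\psi)$.
\item Suppose that $d_r\neq0$ for $\phi$. Then there is an integer $q_0$ such that $d_r\neq0$ for every Koszul diagram $\psi$ over $X$ whose ideal agrees with $I(\phi)$ in degrees at most $q_0$.
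\end{enumerate}
\end{prop}
\begin{proof}
Let $\psi=(X\to Y'\leftarrow Z')$, with sequence $f'_1,\dots,f'_{n'}$. We compare both diagrams with the Koszul diagram
\[ \phi\times\psi=(X\to Y\times Y'\leftarrow Z\times Z'), \]
whose sequence consists of the $f_k$ and the $f'_l$.

For (i), write $f'_l=\sum_k c_{lk}f_k$ with homogeneous coefficients in $\Sigma^{-1}H^*(X)$. The elements $\eta_l=y'_l+\sum_k c_{lk}y_k$ are cycles, and the localized Koszul complex of $\phi\times\psi$ is the tensor product of that of $\phi$ with $\Lambda[\eta]$. The $\eta_l$ have homological degree one, so they and their products are permanent cycles. The projection to $\phi$ and multiplication by these products therefore define a map of spectral sequences
\begin{equation}\label{compare}
\Sigma^{-1}E_s(\phi)\otimes\Lambda[\eta]\longrightarrow\Sigma^{-1}E_s(\phi\times\psi),
\end{equation}
where the differential on the left is $d_s\otimes 1$. It is an isomorphism for $s=2$ and hence for all $s$. The same holds with the roles of $\phi$ and $\psi$ reversed, and (i) follows.

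For (ii), suppose that $d_r$ is nonzero on an element of $E_r(\phi)$ of internal degree $q$, and let $q_0=q+r^2$. Take $\Sigma=\{1\}$ and use only those $\eta_l$ for which $\deg f'_l\leq q_0$. For $s=2$, the map \eqref{compare} is then an isomorphism in internal degrees at most $q_0$. This range decreases by at most $s-1$ on passage from $E_s$ to $E_{s+1}$. For $s=r$, the map is therefore an isomorphism in internal degrees at most $q$. Hence $d_r$ is nonzero in internal degree $q$ for $\phi\times\psi$. The symmetric comparison shows that $d_r\neq0$ for $\psi$.
\end{proof}

The localizations that we use lose no information.

\begin{lem}\label{faithful}
Let $D$ and $D'$ be $2$-tori, and let $\phi$ be a Koszul diagram over $BD$ with $d_r\neq0$. Let $\Sigma\subset H^*(BD\times BD')$ be the multiplicative set generated by the linear forms that do not come from $BD$. Then $d_r\neq0$ on $\Sigma^{-1}E_r(\phi|BD\times BD')$.
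\end{lem}
\begin{proof}
Let $M$ be the image of $d_r$ in $E_r(\phi)$. By Lemma \ref{basechange}, the image for $\phi|BD\times BD'$ is $M[s_1,\dots,s_k]$, where $H^*(BD')=\bF[s_1,\dots,s_k]$. Each generator of $\Sigma$ is monic in some $s_i$, so it acts injectively on this module.
\end{proof}

\subsection{The construction of the subgroup}

\begin{thm}\label{transfer}
Let $D_0$ be a $2$-torus, and let $L_1,\dots,L_n$ be nonzero real representations of $D_0$ without trivial summands. If $d_r\neq0$ for their sphere diagram $\phi_0$, then there is a subgroup $H\subset SO(N)$, isomorphic to a product of special orthogonal groups, such that $d_r\neq0$ for $BH\to BSO(N)\leftarrow *$.
\end{thm}
\begin{proof}
We modify the diagram four times. We repeatedly apply Lemma \ref{basechange} to the diagonal $2$-torus of a product of special orthogonal groups, which has maximal rank.

\emph{Step 1: passage to a connected group.}
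Write $H^*(BD_0)=\bF[t_1,\dots,t_m]$. Let $H_1=SO(3)^m$, with diagonal $2$-torus $D_1$. Choose generators $t_i,s_i$ of $H^*(BD_1)$ such that the standard representation of the $i$th factor has weights $t_i$, $s_i$, and $s_i+t_i$. This identifies $D_1$ with the product of $D_0$ and a second $2$-torus. Let $\Sigma$ be as in Lemma \ref{faithful}.

For a nonzero weight $\alpha=\sum_{i\in I}t_i$, let $V_\alpha$ be the tensor product of the standard representations of the factors indexed by $I$. It has the weight $\alpha$ with multiplicity one, and all of its other weights lie in $\Sigma$. Let $V_a$ be the sum of the $V_\alpha$ over the weights $\alpha$ of $L_a$, and let $n_a=\dim V_a\geq3$. On $D_1$, the top Stiefel--Whitney class of $V_a$ is that of $L_a$ times an element of $\Sigma$.

Let $Y=\prod_aBSO(n_a)$ and $Z=\prod_aBSO(n_a-1)$, and let $\phi_1=(BH_1\to Y\leftarrow Z)$ be the sphere diagram of the $V_a$. The diagrams $\phi_0|BD_1$ and $\phi_1|BD_1$ have the same ideal after inverting $\Sigma$. By Lemma \ref{faithful}, Proposition \ref{ideal}(i), and Lemma \ref{basechange}, $d_r\neq0$ for $\phi_1$.

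\emph{Step 2: replacing sections by isomorphisms.}
Let $H_2=H_1\times\prod_aSO(n_a-1)$, and let $V'_a$ be the sum of the standard representation of $SO(n_a-1)$ and a trivial line. Consider
\[ \phi_2=(BH_1\times Z\to Y\times Z\leftarrow Z), \]
where the right map is the graph of $Z\to Y$. This is a Koszul diagram over $BH_2$, and its ideal is generated by the classes $w_i(V_a)+w_i(V'_a)$. The projections away from $Z$ in the first two terms give a map of diagrams $\phi_2\to\phi_1$. It induces an isomorphism on $E_2$, by flat base change along $H^*(Y)\to H^*(Y)\otimes H^*(Z)$. Hence $d_r\neq0$ for $\phi_2$.

\emph{Step 3: combining the isomorphisms into one.}
Let $H=H_2\times SO(3)^n$, and let $W_a$ be the standard representation of the $a$th new factor. Define
\[ \xi^+=\bigoplus_aV_a\otimes W_a\quad\text{and}\quad\xi^-=\bigoplus_aV'_a\otimes W_a, \]
and let $\phi_3$ be their diagonal diagram over $BH$. Write the diagonal $2$-torus of $H$ as $D_2\times D'$, with $D_2\subset H_2$ and $D'\subset SO(3)^n$. Let $\Sigma$ now be generated by the linear forms that do not come from $BD_2$. We claim that the restrictions of $\phi_2$ and $\phi_3$ to $BD_2\times BD'$ have the same ideal after inverting $\Sigma$.

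Let $P_a(x)=\prod(x+\alpha)$, where $\alpha$ runs over the weights of $V_a$, and define $P'_a(x)$ in the same way from $V'_a$. These are monic polynomials of degree $n_a$. The ideal of $\phi_2$ is generated by the coefficients of the polynomials $P_a+P'_a$. The ideal of $\phi_3$ is generated by the coefficients of
\begin{equation}\label{product}
\prod_{a,\omega}P_a(x+\omega)+\prod_{a,\omega}P'_a(x+\omega),
\end{equation}
where $\omega$ runs over the three weights of $W_a$. The second ideal is clearly contained in the first.

For the converse, invert $\Sigma$ and divide by the second ideal, so that the two products in \eqref{product} become equal. The $3n$ weights $\omega$ are distinct linear forms on $D'$. If $(a,\omega)\neq(a',\omega')$, the difference between a root of $P_a(x+\omega)$ and a root of $P'_{a'}(x+\omega')$ is therefore a unit, and these two polynomials are comaximal. It follows that $P_a(x+\omega)$ divides $P'_a(x+\omega)$. Both are monic of the same degree, so they are equal. This proves the claim. As in Step 1, we conclude that $d_r\neq0$ for $\phi_3$.

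\emph{Step 4: passage to an embedding.}
Let $\theta$ be a faithful real representation of $H$. For $k\geq1$, define
\[ \rho=\xi^+\oplus(2^k-1)\xi^-\oplus2^k\theta. \]
Since $H$ is connected, $\rho$ embeds $H$ in $SO(N)$, where $N=\dim\rho$. Its total Stiefel--Whitney class is
\[ w(\rho)=w(\xi^+)\,w(\xi^-)^{-1}\,w(\xi^-\oplus\theta)^{2^k}, \]
which agrees with $w(\xi^+)w(\xi^-)^{-1}$ in degrees less than $2^k$. The positive degree components of the latter class generate $I(\phi_3)$. Thus the ideal of $BH\to BSO(N)\leftarrow*$ agrees with $I(\phi_3)$ in degrees less than $2^k$. For large $k$, Proposition \ref{ideal}(ii) gives $d_r\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{transfer} to the diagram of Theorem \ref{spheres}. Here $m=20h+1$ and $n=20h$. Each of the $6h$ lines gives $n_a=3^4=81$, and each of the $14h$ planes gives $n_a=6$. The group $H$ of Step 3 is therefore the one in the statement. Its $E_2$-term is finite dimensional, since $H^*(BH)$ is a finitely generated module over the polynomial algebra $H^*(BSO(N))$. A nonzero differential thus gives the strict inequality of dimensions.
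\end{proof}

\section{A second derivation and the real points of varieties}\label{sec:real}

A real variety is \emph{maximal} if its real and complex points have the same total mod $2$ Betti number. Smooth compact toric varieties are maximal, and Hower \cite{Hower} found a singular toric variety that is not. Franz \cite{Franz22} constructed DG algebra models for real toric spaces and stated that all smooth toric varieties are maximal. Theorem \ref{spheres} is incompatible with that statement in the noncompact case. We therefore derive the case $r=2$ of our basic example a second time, without using $\cup_1$-products.

\subsection{An action on a $14$-dimensional torus}

Take $h=1$ in \S\ref{ssec:complex}, so that there are seven blocks, each with two elements. Let $D_b=(\bZ/2)^b$ and $D_J=\prod_bD_b$. Let $D'$ be the kernel of the epimorphism $D_J\to Q$ that sends the $j$th basis vector $e_j$ to $g_j$. The group $\Gamma=D'\times(\bZ/2)^7\subset D_0$ has rank $15$. It acts on the product $\bT$ of the unit circles in our fourteen planes. The $\ell_a$ form a regular sequence with quotient $H^*(B\Gamma)$, so the $E_2$-term of $K$ is the Koszul homology of the elements $t_ju_{b(j)}$ of $H^*(B\Gamma)$.

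\begin{prop}\label{check}
The cohomology of the Borel construction $\bT_{h\Gamma}$ is $H(K)$. In degree $7$, its dimension is smaller than that of the Koszul homology.
\end{prop}
\begin{proof}
Fix a block $b$. The involution dual to $u_b$ acts on the corresponding $2$-dimensional torus with four fixed points, which $D_b$ permutes simply transitively. Let $O_b$ be the Borel construction of this involution. Since the torus has total Betti number four, $H^*(O_b)$ has dimensions $1,3,4,4,\dots$ and injects into the equivariant cohomology of the fixed set. The $D_b$-module $\Fun(D_b)$ has just one submodule of dimension three. It follows that $H^q(O_b)$ is the module $\Fun_{\leq q}(D_b)$ of functions of degree at most $q$.

The group $D_b$ has a fixed point in $O_b$, and $H^q(O_b)$ is a free, hence also injective, $\bF[D_b]$-module for $q\geq2$. Therefore $C^*(O_b)$ is isomorphic to its cohomology in the derived category of $\bF[D_b]$. Consequently
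\[ H^*(\bT_{h\Gamma})\cong\bigoplus_{(q_b)}H^{*-\sum q_b}\Bigl(D';\ \bigotimes_b\Fun_{\leq q_b}(D_b)\Bigr). \]
For a $D_J$-module $M$, Shapiro's lemma shows that $H^*(D';M)$ is the homology of $\bF[t]\otimes M\otimes\Fun(Q)$ with differential $\sum t_j(1+e_j\otimes g_j)$. Rescaling $t_j$ by $g_j$ changes this differential to $\sum t_j((1+e_j)+\nabla_j)$. For $M=\bigotimes\Fun_{\leq q_b}(D_b)$, the result is exactly the summand of $K$ with $b$-degrees $(q_b)$. This proves the first statement.

The second statement follows from \eqref{criterion}, which is a direct calculation in $K$, since $\zeta$ has degree $7$.
\end{proof}

\subsection{Varieties that are not maximal}

\begin{cor}
There is a smooth quasi-projective toric variety that is not maximal.
\end{cor}
\begin{proof}
Choose a basis of $\Gamma$, and lift its characters $t_j$ and $u_b$ to line bundles on $(\mathbb{P}^8)^{15}$. Our planes give fourteen sums of two line bundles. Let $X$ be the fiber product of the complements of their zero sections. This is a smooth quasi-projective toric variety, and $X(\bR)\simeq\bT\times_\Gamma(S^8)^{15}$.

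Let $\mathcal{H}$ be the Koszul homology of the $t_ju_{b(j)}$ on $H^*((\bR P^8)^{15})$. The cohomology of a smooth complex toric variety is additively the torsion product of its Stanley--Reisner ring with the ground ring, over the cohomology of the classifying space of its torus \cite{Franz06}. Here the Stanley--Reisner ideal is generated by a regular sequence of monomials, and that torsion product is $\mathcal{H}$, regraded. Thus $\dim H^*(X(\bC))=\dim\mathcal{H}$.

On the other hand, $\mathcal{H}$ is the $E_2$-term of the sphere diagram over $(\bR P^8)^{15}$. This spectral sequence converges to $H^*(X(\bR))$ by \cite{Dwyer}, since the finite $2$-group $\pi_1(BO(2)^{14})$ acts nilpotently on the cohomology of the fiber. Hence $\dim H^q(X(\bR))\leq\dim\mathcal{H}^q$ for all $q$. In degree $7$, both sides agree with their counterparts over $B\Gamma$, and the inequality is strict by Proposition \ref{check}.
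\end{proof}

Borel's calculations \cite{Borel} suggest that orthogonal groups and $2$-tori behave mod $2$ like unitary groups and tori, with degrees halved. That is true of their classifying spaces, but it is not true of their homogeneous spaces.

\begin{cor}
For some $N$, there is a diagonal subtorus $T\subset U(N)$ such that, with $D=T\cap O(N)$,
\[ \dim H^*(O(N)/D)<\dim H^*(U(N)/T), \]
although the maps $H^*(BO(N))\to H^*(BD)$ and $H^*(BU(N))\to H^*(BT)$ differ only by doubling degrees.
\end{cor}
\begin{proof}
Let $D$ be a $2$-torus of maximal rank in the group $H\subset SO(N)$ of Theorem \ref{main}, conjugated into the diagonal subgroup. Lifting $D\subset\bF^N$ to a direct summand of $\bZ^N$ gives $T$. By Lemma \ref{basechange}, the EMSS of $SO(N)/D$ does not collapse. Let $e$ be the dimension of its $E_2$-term. Since $O(N)/D$ consists of two copies of $SO(N)/D$, its total Betti number is less than $2e$. Since $w_1$ restricts to zero on $D$, the $E_2$-term for $U(N)/T$ has dimension $2e$. That spectral sequence collapses by \cite{GM}.
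\end{proof}

\end{document}
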